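# U-duality for Quotients of K3×T²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the U-duality group of the type IIA string on the twelve quotients (K3×T²)/G with N=4 supersymmetry, assuming string-string duality. For cyclic G it acts on the moduli as the full automorphism group of the charge lattice, except for G=ℤ₅, where it has index two. For non-cyclic G the S-duality group is Γ₀(|G|), and the whole U-duality group acts on the heterotic coupling as the normalizer of Γ₀(|G|). The answer involves one finite group for each G. This group is characterized in all twelve cases and evaluated in ten.

## 1 Introduction

A duality group is easier to bound from below than from above. Aspinwall [1], drawing on work with Morrison [2], assembled $SL(2,\mathbb Z)\times O(6,22;\mathbb Z)$ from the dualities visible at the boundaries of the moduli space for K3×T². He excluded anything larger by requiring a Hausdorff moduli space. He also listed the twelve nontrivial groups $G$ for which (K3×T²)/$G$ keeps N=4 supersymmetry, and suggested that the analysis should extend to them. These quotients are dual to the CHL strings [3].

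For cyclic $G$, Persson and Volpato [4,5] found a large group of dualities, including Fricke and Atkin–Lehner transformations. They stated the determination of the complete group as an open problem [5, §3.1]. Bossard, Cosnier-Horeau and Pioline [6] showed that certain protected couplings are invariant under a group which they expected to be larger than the true one. Recent work on S-duality at reduced rank [7] also concerns cyclic constructions. We know of no determination of the U-duality group for the five non-cyclic quotients.

Here we obtain matching upper and lower bounds for all twelve quotients. The results are in table 2. None of the groups is a maximal discrete group, so the Hausdorff argument cannot finish the job. We replace it by the exact T-duality group at the heterotic boundary.

Several tools are borrowed. The decomposition of the chiral algebra is Höhn's [8]. Its use for heterotic strings of reduced rank, including non-cyclic ones, appears in [9], and the T-duality group for ℤ₂ was studied in [10]. The exchange of clock and shift matrices follows [11], and the embedding in the Leech lattice follows [12]. Nine of the finite groups we need are computed in [13]. What is new is the complete nonperturbative group, including its description for non-cyclic $G$.

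Section 2 lists our assumptions. Section 3 finds two dualities of the type IIA string, and section 4 analyzes the heterotic boundary. Section 5 puts these together.

## 2 Dualities

Let $G=\mathbb Z_m\times\mathbb Z_n$, with $m\mid n$, act symplectically on a K3 surface $S$ and by translations on a two-torus $E$. Then $X=(S\times E)/G$ is a bundle of K3 surfaces over the base $E/G$. Let $T$ be the complexified area of the base, normalized so that the $B$-field on the base has period one.

Write $\Gamma=H^*(S,\mathbb Z)$, with the Mukai pairing. Let $\Omega$ be the orthogonal complement of the invariant lattice $\Gamma^G$, and let $M$ be its rank. The Teichmüller space is the product of the upper half plane of $T$ and the Grassmannian of positive 6-planes in $V=\mathbb R^{6,22-M}$.

We record only the action of a duality on this space, and we omit dualities involving space-time parity. Thus

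$$U\subset PSL(2,\mathbb R)\times PO^+(V),\tag{1}$$

where $O^+$ preserves the orientation of positive 6-planes and $P$ denotes the quotient by $\pm1$. Three groups describe $U$:

* $\Theta$ is its image in the first factor.
* $\Sigma=\{\alpha:(\alpha,1)\in U\}$ is the group of pure S-dualities.
* $U_0=\{\beta:(1,\beta)\in U\}$ is the group of dualities that fix $T$.

For $(\alpha,\beta)\in U$ we have $\alpha\in\Sigma$ exactly when $\beta\in U_0$. Hence $U/(\Sigma\times U_0)\cong\Theta/\Sigma$.

As in [1], string dualities are inputs and are not proved. We assume the following.

1. *Discreteness.* $U$ is discrete and preserves the lattice of electric and magnetic charges.
2. *String-string duality.* The equivalence of type IIA on K3 and the heterotic string on $T^4$ holds fibrewise over the base [3,14], and $T$ is the heterotic axion-dilaton.
3. *Weak coupling.* An isomorphism of world-sheet theories gives a duality, possibly accompanied by a shift of axions. Conversely, a duality acting as $T\to T+x$ preserves the weakly coupled heterotic limit, and so relates isomorphic heterotic world-sheet theories.
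4. *K3 sigma models.* A nonsingular model and its supersymmetry-preserving symmetries are determined by a positive 4-plane in $\Gamma\otimes\mathbb R$, orthogonal to no root, and by the action on $\Gamma$ [12]. The D-brane lattice of an orbifold is its equivariant K-theory.

We also use two theorems of Nikulin [15, Theorems 4.3 and 4.7].

**(N1)** A finite group acting faithfully on the K3 lattice is realized by symplectic automorphisms if the complement of its invariants is negative definite, has rank at most 18 and contains no roots.

**(N2)** The symplectic action of an abelian group on the K3 lattice is unique up to isometry.

## 3 Four Dimensional Theories

By (N2) we may choose a convenient $S$. For each $G$ there is an elliptic K3 surface on which $G$ acts by translation by its torsion sections [16]. The singular fibres $I_{a_1},I_{a_2},\dots$ are given in table 1, and $G$ rotates the components of each one transitively. Note that $\sum(a_i-1)=M$ and $\operatorname{lcm}(a_i)=n$.

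| $G$ | fibres | $M$ | $G$ | fibres | $M$ |
|---|---|---|---|---|---|
| $\mathbb Z_2$ | $1^82^8$ | 8 | $\mathbb Z_8$ | $1^2\,2\,4\,8^2$ | 18 |
| $\mathbb Z_3$ | $1^63^6$ | 12 | $\mathbb Z_2^2$ | $2^{12}$ | 12 |
| $\mathbb Z_4$ | $1^42^24^4$ | 14 | $\mathbb Z_3^2$ | $3^8$ | 16 |
| $\mathbb Z_5$ | $1^45^4$ | 16 | $\mathbb Z_4^2$ | $4^6$ | 18 |
| $\mathbb Z_6$ | $1^22^23^26^2$ | 16 | $\mathbb Z_2\times\mathbb Z_4$ | $2^44^4$ | 16 |
| $\mathbb Z_7$ | $1^37^3$ | 18 | $\mathbb Z_2\times\mathbb Z_6$ | $2^36^3$ | 18 |

*Table 1: The singular fibres. The symbol $a^k$ means $k$ fibres of type $I_a$.*

Let $F$ be a smooth fibre, let $\sigma_c$ ($c\in G$) be the torsion sections, and let $\bar\sigma$ be the average of their classes. The fibre components and the differences $\sigma_c-\sigma_0$ generate a primitive sublattice $\tilde N\subset H^2(S,\mathbb Z)$ of rank $M+1$. The class $\bar\sigma$ has intersection $1/a_i$ with each component of the $i$th fibre, and it is orthogonal to $\sigma_c-\sigma_0$. Comparing ranks gives

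$$\Omega=\{x\in\tilde N:x\cdot\bar\sigma=0\},\qquad \bar\sigma\cdot\tilde N=\tfrac1n\mathbb Z .\tag{2}$$

**A fractional shift.** Shifting the $B$-field on the base shows that $T\to T+1$ lies in $\Sigma$. When $m>1$ there is a smaller shift.

Since $H^2(S,\mathbb Z)$ is unimodular, the integral functional $n\bar\sigma$ on $\tilde N$ is the restriction of an integral class $l$. By (2) this class is orthogonal to $\Omega$, so it is invariant. It satisfies $l\cdot F=n$.

Give the line bundle with first Chern class $l$ a connection with invariant curvature. Since $S$ is simply connected, the generators of $G$ lift to the bundle, and the lifts commute up to a constant phase. We may compute this phase on $F$, where $G$ acts by translations. It is given by the flux through a fundamental cell for $G$, and so equals $e^{\pm2\pi i n/|G|}=e^{\pm2\pi i/m}$.

A bundle of degree $n$ on $E$ has a commutator of the same form. The two phases agree up to sign of the exponent, since $m\le4$. After replacing $l$ by $-l$ if necessary, the tensor product of the two bundles descends to $X$. Shifting the $B$-field by its Chern class is a duality $t=(\alpha_t,\beta_t)$ with

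$$\alpha_t:\;T\to T+\tfrac1m .\tag{3}$$

It also shifts the $B$-field on $S$ by $l$.

**An inversion.** We now extend the Fricke duality of [4] to non-cyclic groups. Write $E/G=\mathbb R^2/\Pi$ and $E=\mathbb R^2/K$, so that $G=\Pi/K$ and its character group is $\hat G=K^*/\Pi^*$.

A string on $X$ has winding in $\Pi$ and momentum in $K^*$. The winding fixes the twisted sector of the K3 model, and the momentum fixes the $G$-charge. T-duality on both circles exchanges the two. We get a theory of the same form, built from $K^*\supset\Pi^*$ and the orbifold model $S/G$ with its quantum symmetry $\hat G$. The new base has $T'=-1/(|G|T)$.

We must show that this theory lies in the original family. The orbifold has D-brane lattice $\Gamma'=K_G(S)$, which is isometric to $\Gamma$ by the McKay correspondence. The group $\hat G$ acts by tensoring with characters. It fixes the following two classes.

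* The class $u=[\mathcal O_F]$ is fixed because $G$ acts freely on $F$, so a character only changes a flat bundle on $F/G$.
* The class $v$ induced from $\mathcal O_{\sigma_0}$ is fixed because every induced class is.

We have $u^2=0$ and, by Frobenius reciprocity, $u\cdot v=F\cdot\sigma_0=1$. So $u$ and $v$ span an invariant hyperbolic plane $I\!I_{1,1}$, and $\hat G$ acts on its complement, a K3 lattice.

This action is faithful, since every twisted sector has Ramond ground states. Its non-invariant part has rank $M$ and is orthogonal to the 4-plane of a nonsingular theory. It is therefore negative definite and has no roots. By (N1) and (N2), $(\Gamma',\hat G)\cong(\Gamma,G)$, compatibly with any chosen isomorphism of $(K^*,\Pi^*)$ with $(\Pi,K)$. The orientation of the 4-plane can be corrected by acting with $-1$ on the hyperbolic plane.

The identification might change the discrete torsion. That only shifts $T$ by a multiple of $1/m$, which a power of $t$ undoes. We obtain a duality $w=(\alpha_w,\beta_w)$ with

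$$\alpha_w:\;T\to-\frac1{|G|\,T}.\tag{4}$$

**The action on D-branes.** Both $t$ and $w$ are perturbative for the type IIA string. They preserve the null plane $I\subset V$ of momenta along the base, and act on the space $I^\perp/I=\Gamma^G\otimes\mathbb R$ of D-brane charges. Branes at a point of the base have charges in the orthogonal projection $\pi(\Gamma)$ of $\Gamma$ to this space. The element $\beta_t$ acts as multiplication by $e^l$.

Let $\mathrm{Res}:\Gamma'\to\Gamma^G$ forget the equivariant structure, and call its image $\Gamma_{\rm eq}$. The map $|G|^{-1/2}\mathrm{Res}$ identifies the untwisted charges of the orbifold isometrically with $\Gamma^G\otimes\mathbb R$. Therefore

$$\beta_w^{-1}\,\pi(\Gamma)=|G|^{-1/2}\,\Gamma_{\rm eq}.\tag{5}$$

An equivariant bundle has degree divisible by $|G|=mn$ on $F$. The trivial bundle is equivariant, and $e^{kl}$ turns it into a bundle of degree $kn$. Hence

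$$e^{kl}\,\Gamma_{\rm eq}\ne\Gamma_{\rm eq}\quad\text{unless } m\mid k.\tag{6}$$

## 4 The Heterotic String

The heterotic dual is the Narain theory of $\Gamma$ fibred over the base. Its holonomies are commuting lifts $\hat g_1,\hat g_2$ of generators $g_1,g_2$ of $G$. We reverse the sign of negative definite lattices from now on, and write $V_L$ for the chiral algebra of a lattice $L$.

At a generic point the only currents are the abelian ones associated with $V$. The states commuting with them have no winding, no momentum and no charge under $\Gamma^G$. They form the chiral algebra

$$W=V_\Omega^{\langle\hat g_1,\hat g_2\rangle},$$

which is rational [17]. Modular invariance pairs the irreducible modules of $W$ with charge cosets, preserving fusion [8,18]. The bosonic Hilbert space is thus

$$\bigoplus_{\lambda\in\Lambda^*}W_{[\lambda]}\otimes\mathcal F_\lambda .\tag{7}$$

Here $\Lambda^*\subset V$ is the electric charge lattice, $\Lambda$ is even, and $\mathcal F_\lambda$ is a Fock space. The group $D=\Lambda^*/\Lambda$ labels the irreducible $W$-modules, all of which are simple currents. The states without winding show that $\Lambda^*\cap I^\perp$ has image $\pi(\Gamma)$ in $I^\perp/I$.

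The lattice $\Lambda$ contains a copy of $\Gamma^G$, and so a hyperbolic plane. It follows that $O^+(\Lambda)\to O(D)$ is onto [19, Theorem 1.14.2]; the orientation is again adjusted by $-1$ on that plane.

Let $H\subset O(D)$ be the image of $\operatorname{Aut}W$, and define

$$U_{\rm het}=\{\beta\in O^+(\Lambda):\beta\text{ acts on }D\text{ by an element of }\pm H\}/\pm1 .\tag{8}$$

This is exactly the group of heterotic T-dualities. In one direction, a simple current extension is determined by its modules, so each such $\beta$ gives an isomorphism of the theories (7).

Conversely, suppose the theories at $p$ and $\beta p$ are isomorphic for every point $p$ of the Grassmannian. At generic $p$ the isomorphism preserves the currents and their commutant. It gives some $\beta'\in O(\Lambda)$ with $\beta'p=\beta p$, acting on $D$ as an automorphism of $W$ does. There are countably many $\beta'$, so one of them works on a set of positive measure. This forces $\beta'=\pm\beta$.

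**The algebra $W$ is a cyclic orbifold.** We claim that

$$W\cong V_L^{\hat g}.\tag{9}$$

Here $L$ is an even lattice without roots, of determinant $\prod a_i$. The automorphism $\hat g$ lifts an isometry $g$ which acts trivially on $L^*/L$ and has characteristic polynomial $\prod_i(x^{a_i}-1)/(x-1)$. Since $g$ fixes no vector, all of its lifts are conjugate.

The lattice $N=\tilde N/\mathbb ZF$ has root lattice $R=\bigoplus A_{a_i-1}$, and $N/R\cong G$. Put $\varrho=\sum\rho_i/a_i$, where $\rho_i$ is the Weyl vector of $A_{a_i-1}$. Then (2) identifies $\Omega$ with $\{x\in N:x\cdot\varrho\in\mathbb Z\}$. It has index $n$ in $N$, so for cyclic $G$ we may take $L=\Omega$.

In general $V_\Omega=V_N^Q$, where $Q=e^{2\pi i\varrho}$ is the product of the clock matrices in $\prod SU(a_i)$. Without changing $W$ we may multiply the $\hat g_k$ by phases along $\Gamma^G$, so that they fix the vertex operator $e^F$. Restrict to $F^\perp\subset\Gamma$ and set $e^F=1$. We obtain commuting automorphisms of the Narain theory of $F^\perp/F$.

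The element $g_k$ rotates the $i$th fibre by some number $c_{ki}$ of steps. Up to phases acting trivially on $V_N$, we therefore have

$$\hat g_k=e^{2\pi i y_k}\prod_iP_i^{c_{ki}},\qquad y_k\in R\otimes\mathbb R,$$

where $P_i\in SU(a_i)$ is the shift matrix. The two lifts commute exactly when

$$(1-g_2)y_1-(1-g_1)y_2\in N.$$

Now $(1-g_1)R^*+(1-g_2)R^*=R$, because $G$ rotates every fibre transitively. Also the vectors $(1-g_k)\varrho$ generate $N/R$. So some $y'_k\in R^*+\mathbb Z\varrho$ give the same element of $N$ as the $y_k$.

Since $G$ fixes no vector of $R\otimes\mathbb R$, it follows that $y_k-y_k'=(1-g_k)z$ for a single vector $z$. Conjugation by $e^{2\pi iz}$ removes this difference and fixes $Q$. Thus $W$ is the subalgebra of $V_N$ fixed by $Q$ and by two products of shift matrices, each multiplied by a central element.

Conjugate by the finite Fourier transform in each $SU(a_i)$. This exchanges clock and shift matrices, up to inversion and central elements. The two products become diagonal and cut out a sublattice $L\subset N$. The element $Q$ becomes a lift of the Coxeter element $g$ of $R$. This gives (9), with the stated polynomial.

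It remains to check the properties of $L$. The diagonal elements multiply a root of height $h$ in $A_{a_i-1}$ by $e^{\pm2\pi ic_{ki}h/a_i}$. So $L$ has no roots, and $[N:L]\ge|G|$. As $\det N=\prod a_i/|G|^2$, we get $\det L\ge\prod a_i$.

If $g$ moved a coset in $L^*/L$, then $W$ would have an irreducible module of quantum dimension greater than one, contrary to (7). Hence $(1-g)L^*\subset L$. This gives $\det L\le\det(1-g)=\prod a_i$ and proves the claim.

**The group $H$.** First let $G$ be cyclic, $\mathbb Z_2^2$ or $\mathbb Z_2\times\mathbb Z_6$. Then $L^*/L$ has at most $24-M$ generators. For cyclic $G$ this holds because it is the discriminant group of $\Gamma^G$. In the other two cases it follows from $\det L$.

So $L$ embeds primitively in $I\!I_{25,1}$ [19, Corollary 1.12.3], and $g$ extends by the identity on $L^\perp$. Since $L$ has no roots, $g$ fixes an interior point of a Weyl chamber, and hence its Weyl vector. As in [12], this embeds $L$ in the Leech lattice, where $g$ has the Frame shape shown in table 1. The coinvariant lattices for these Frame shapes have determinant $\prod a_i$ [20], so $L$ is the whole coinvariant lattice.

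For these nine algebras the index of $H$ in $O(D)$ is known [13]:

* It is 1 for $\mathbb Z_2$ and $\mathbb Z_6$.
* It is 2 for $\mathbb Z_3,\mathbb Z_4,\mathbb Z_5,\mathbb Z_7$ and $\mathbb Z_8$.
* It is 4 for $\mathbb Z_2\times\mathbb Z_6$.
* It is 104448 for $\mathbb Z_2^2$. Here $O(D)=2^{1+20}.(O^-_{10}(2)\times\mathrm{Sym}_3)$ and $H=2^{1+20}.(\mathrm{Sym}_{12}\times\mathrm{Sym}_3)$, which contains $-1$.

For $\mathbb Z_3,\mathbb Z_4,\mathbb Z_7,\mathbb Z_8$ and $\mathbb Z_2\times\mathbb Z_6$ we have $-1\notin H$. To see this, use the holomorphic theories of central charge 24 with currents $E_{7,3}A_{5,1}$, $E_{6,4}A_{2,1}B_{2,1}$, $A_{6,7}$, $D_{5,8}A_{1,2}$ and $F_{4,6}A_{2,2}$ respectively. Each is an extension of $W$ times a lattice theory, and none has an outer automorphism [13, second paper, Theorem 1.1]. If $-1$ lay in $H$, then $-1$ on the Cartan subalgebra would extend to an automorphism. It would be outer, because $-1$ is in none of these Weyl groups. We conclude that

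$$U_{\rm het}=PO^+(\Lambda)\qquad\text{for cyclic }G\ne\mathbb Z_5.\tag{10}$$

Next let $G=\mathbb Z_3^2$. Since $(1-g)L^*=L$, the lattice $L$ is unimodular of rank 8 over the Eisenstein integers, and it has no vectors of Hermitian norm one. By Feit's classification [21], $L=A_2\otimes E_8$, and the normalizer of $\langle g\rangle$ is $\mathrm{Sym}_3\times\mathrm{Weyl}(E_8)$.

The untwisted modules of $W$ have weights in $\frac13\mathbb Z$, while the twisted ones have weights in $\frac89+\frac13\mathbb Z$. So $O(D)$ preserves the untwisted subgroup $D_0$. It also preserves $J=D_0^\perp$, which consists of the three $\hat g$-eigenspaces of $V_L$. Every automorphism of $W$ therefore lifts to an automorphism of $V_L$ normalizing $\langle\hat g\rangle$.

As $L$ has no roots, $\operatorname{Aut}V_L$ is an extension of $O(L)$ by a torus [22]. Hence $H$ acts on $D_0/J=L^*/L\cong E_8/3E_8$ exactly as $\mathrm{Weyl}(E_8)$. This action is irreducible, so the map $D_0/J\to J$ given by multiplication by 3 vanishes. It follows that $D$ is the orthogonal sum of $\mathbb Z_9$ and $E_8/3E_8$, and $O(D)$ maps onto $O_8^+(3)$.

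An element of the kernel is determined by a sign on $J$ and a homomorphism $D_0/J\to J$. All of these occur in $H$. The sign comes from an isometry inverting $g$. The homomorphisms come from the elements $e^{2\pi iy}$ with $(1-g)y\in L^*$, which change the $\hat g$-eigenvalue on $V_{L+\mu}$ by $e^{2\pi i(1-g)y\cdot\mu}$. So $H$ is the full preimage of $\mathrm{Weyl}(E_8)$. It contains $-1$, and

$$[O(D):H]=\frac{|O_8^+(3)|}{|\mathrm{Weyl}(E_8)|}=2\cdot3^7\cdot13=56862.\tag{11}$$

## 5 U-duality

By assumption 3 and section 4, the dualities $(\alpha,\beta)$ in which $\alpha$ is a translation have $\beta\in U_{\rm het}$. Every element of $U_{\rm het}$ occurs in this way. In particular $U_0\subset U_{\rm het}$.

**Cyclic groups.** Let $\Gamma_0(n)^+$ be $\Gamma_0(n)$ extended by all its Atkin–Lehner involutions. We take three facts from [4,5].

* The charge lattice is $\Lambda_{em}=\Lambda^*\oplus\Lambda$, with $\Lambda=\Gamma^G\oplus I\!I_{1,1}\oplus I\!I_{1,1}(n)$.
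* We have $\Theta\supset\Gamma_0(n)^+$.
* Each $\alpha=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(n)$ occurs in a duality $(\alpha,\beta_\alpha)$. The element $\beta_\alpha\in O^+(\Lambda)$ is trivial on $\Gamma^G$, and acts on the discriminant group of $I\!I_{1,1}(n)$ with eigenvalues $d$ and $d^{-1}$.

Consider the real $2\times2$ matrices that map $\Lambda^*\oplus\Lambda$ into itself. Since $\Lambda$ contains a hyperbolic plane and $D$ has exponent $n$, these are the integral matrices with $n\mid c$. If $(\alpha,\beta)$ preserves $\Lambda_{em}$, then $\alpha$ normalizes this ring, whose normalizer in $PSL(2,\mathbb R)$ is $\Gamma_0(n)^+$. Thus

$$\Theta=\Gamma_0(n)^+,\qquad\Sigma\subset\Gamma_0(n).$$

The translations in $\Theta$ are integral and so lie in $\Sigma$. This gives $U_0=U_{\rm het}$.

Let $\operatorname{Aut}\Lambda_{em}$ be the group of all elements of $PSL(2,\mathbb R)\times PO^+(V)$ that preserve the charge lattice. It has image $\Gamma_0(n)^+$ in the first factor, with kernel $PO^+(\Lambda)$. For $n\ne5$, equation (10) shows that $U$ has the same image and kernel. Therefore

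$$U=\operatorname{Aut}\Lambda_{em},\qquad\Sigma=\Gamma_0(n)\qquad(n=2,3,4,6,7,8).\tag{12}$$

Now let $n=5$ and $d\equiv\pm2\pmod 5$. We show that $\beta_\alpha\notin U_{\rm het}$.

The element $\beta_\alpha$ multiplies the subgroup $J\subset D$ of eigenspaces of $V_\Omega$ by $\pm2$, and is trivial on $J^\perp/J=\Omega^*/\Omega$. If $\pm\beta_\alpha$ came from an automorphism of $W$, that automorphism would lift to $V_\Omega$. It would give $h\in O(\Omega)$ with $hgh^{-1}=g^{\pm2}$, acting as $\pm1$ on $\Omega^*/\Omega$. Changing the sign of $h$ if necessary, we may extend it by the identity on $\Gamma^G$.

By (N1), $\langle g,h\rangle$ then acts symplectically on a K3 surface. The average over $k$ of the trace of $hg^k$ on $\Gamma$ is the trace of $h$ on $\Gamma^G$, which is 8. But each $hg^k$ has order divisible by 4. Such an automorphism has at most four fixed points [15], and so has trace at most 4. This is a contradiction.

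Since $H$ has index two, it follows that $-1\in H$ and that $U_{\rm het}$ is the kernel of a character $\epsilon:PO^+(\Lambda)\to\pm1$. Moreover $\epsilon(\beta_\alpha)$ is the Legendre symbol $(\frac d5)$. So for $G=\mathbb Z_5$ the group $U$ is generated by $w$ and

$$\left\{(\alpha,\beta)\in\Gamma_0(5)\times PO^+(\Lambda):\ \epsilon(\beta)=\left(\tfrac d5\right)\right\}.\tag{13}$$

It has index two in $\operatorname{Aut}\Lambda_{em}$, and $\Sigma=\Gamma_1(5)$. This settles the point raised in [6]. As maps of the moduli, all the symmetries of the couplings found there are dualities for $n=2,3,7$, but only half of them are for $n=5$.

**Non-cyclic groups.** Put $\tau=mT$ and $\nu=n/m\in\{1,2,3\}$. Then (3) and (4) become $\tau\to\tau+1$ and $\tau\to-1/(\nu\tau)$. They generate the Hecke group $\Gamma_0(\nu)^+$ in the variable $\tau$. Its defining relations are

$$\alpha_w^2=(\alpha_w\alpha_t)^p=1,\qquad p=3,4,6\ \text{ for }\ \nu=1,2,3.$$

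The group $\Sigma$ is normal in $\Theta$ and contains $\alpha_t^m$. It therefore contains the normal closure $\Sigma_1$ of $\alpha_t^m$ in the Hecke group. The quotient by $\Sigma_1$ is the triangle group of type $(2,p,m)$, which is finite in all five cases. It is the group $\Theta/\Sigma$ listed in table 2, as we show below.

So $\Sigma$ is a discrete group of finite covolume. Its normalizer is then discrete, and hence so is $\Theta$. The Hecke groups in question are maximal discrete groups [23]. We conclude that

$$\Theta=\langle\alpha_t,\alpha_w\rangle.\tag{14}$$

Next we find $U_0$. Let $\Lambda'=\beta_w^{-1}\Lambda$ be the lattice of the heterotic string that is weakly coupled at $T\to0$. By (5) and (6),

$$\beta_t^k\Lambda'\ne\Lambda'\quad\text{unless } m\mid k.\tag{15}$$

The group $U_0$ preserves $\Lambda$ and is normalized by $\beta_w$, so it preserves $\Lambda'$. The translations in $\Theta$ are the powers of $\alpha_t$. So every element of $U_{\rm het}$ lies in some coset $\beta_t^kU_0$, and $\beta_t^m\in U_0$. Together with (15) this gives

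$$U_0=\{\beta\in U_{\rm het}:\beta\Lambda'=\Lambda'\},\qquad U_{\rm het}/U_0\cong\mathbb Z_m.\tag{16}$$

The remaining heterotic T-dualities exist only in combination with a fractional shift of the axion.

Finally we find $\Sigma$. By (15), $\alpha_t$ has order exactly $m$ in $\Theta/\Sigma$. It does not commute there with $\alpha_w$, because $\beta_w^{-1}\beta_t\beta_w$ preserves $\Lambda'$ and $\beta_t$ does not.

Among our five triangle groups, the only proper non-abelian quotients are $\mathrm{Sym}_4\to\mathrm{Sym}_3$ and $\mathrm{Dih}_{12}\to\mathrm{Sym}_3$. The first is excluded because $\alpha_t$ has order 4.

The second would require $(\beta_w\beta_t)^3\in U_0$ for $G=\mathbb Z_2\times\mathbb Z_6$. This element would then preserve the rational subspace $\Gamma^G\otimes\mathbb Q$ of $I^\perp/I$. But $\beta_t$ preserves that subspace and, by (5), $\beta_w$ rescales it by $\sqrt{12}$. The cube rescales it by $\sqrt3$, so this case is excluded too. Hence $\Sigma=\Sigma_1$.

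The group $\Gamma_0(|G|)$, acting on $T$, contains $\alpha_t^m$ and is normalized by $\alpha_w$. It is also normalized by $\alpha_t$, because its elements have $m^2\mid c$ and $a\equiv d\pmod m$. So it contains $\Sigma_1$.

In units of the covolume of $PSL(2,\mathbb Z)$, the three Hecke groups have covolumes $1$, $\frac32$ and $2$. For $|G|=4,9,16,8,12$ the group $\Sigma_1$ therefore has covolume $6,12,24,12,24$. These are the indices of $\Gamma_0(|G|)$ in the modular group. Thus

$$\Sigma=\Gamma_0(|G|),\tag{17}$$

and by maximality $\Theta$ is its full normalizer $\mathcal N(\Sigma)$ in $PSL(2,\mathbb R)$. The group $U$ is generated by $t$, $w$ and the subgroup $U_0$ of (16).

| $G$ | $\Sigma$ | $\Theta$ | $U/(\Sigma\times U_0)$ | $[PO^+(\Lambda):U_0]$ |
|---|---|---|---|---|
| $\mathbb Z_2,\mathbb Z_3,\mathbb Z_4,\mathbb Z_7,\mathbb Z_8$ | $\Gamma_0(n)$ | $\Gamma_0(n)^+$ | $\mathbb Z_2$ | 1 |
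| $\mathbb Z_6$ | $\Gamma_0(6)$ | $\Gamma_0(6)^+$ | $\mathbb Z_2^2$ | 1 |
| $\mathbb Z_5$ | $\Gamma_1(5)$ | $\Gamma_0(5)^+$ | $\mathbb Z_2^2$ | 2 |
| $\mathbb Z_2^2$ | $\Gamma_0(4)$ | $\mathcal N(\Sigma)$ | $\mathrm{Sym}_3$ | $2\cdot104448$ |
| $\mathbb Z_3^2$ | $\Gamma_0(9)$ | $\mathcal N(\Sigma)$ | $\mathrm{Alt}_4$ | $3\cdot56862$ |
| $\mathbb Z_2\times\mathbb Z_6$ | $\Gamma_0(12)$ | $\mathcal N(\Sigma)$ | $\mathrm{Dih}_{12}$ | $2\cdot2$ |
| $\mathbb Z_2\times\mathbb Z_4$ | $\Gamma_0(8)$ | $\mathcal N(\Sigma)$ | $\mathrm{Dih}_8$ | $2\,[O(D):\pm H]$ |
| $\mathbb Z_4^2$ | $\Gamma_0(16)$ | $\mathcal N(\Sigma)$ | $\mathrm{Sym}_4$ | $4\,[O(D):\pm H]$ |

*Table 2: The U-duality groups. $\mathrm{Dih}_k$ is the dihedral group of order $k$.*

In every case $U$ is generated by dualities that are perturbative for either the type IIA or the heterotic string. In no case is it a product of an S-duality group and a T-duality group. It is thus properly contained in the product of its two projections, which is still discrete. This is why the Hausdorff condition alone cannot fix it.

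Two things are left undone. For $\mathbb Z_2\times\mathbb Z_4$ and $\mathbb Z_4^2$, equations (8), (9) and (16) characterize $U_0$, but we have not computed the finite group $H$. The other columns of table 2 do not depend on it. We have also not treated the type IIB string on the non-cyclic quotients, where the base has no untwisted circle along which to apply T-duality.

## References

[1] P. S. Aspinwall, *Some relationships between dualities in string theory*, hep-th/9508154.

[2] P. S. Aspinwall and D. R. Morrison, *U-duality and integral structures*, hep-th/9505025.

[3] S. Chaudhuri, G. Hockney and J. Lykken, hep-th/9505054; S. Chaudhuri and J. Polchinski, hep-th/9506048; S. Chaudhuri and D. Lowe, hep-th/9508144.

[4] D. Persson and R. Volpato, *Fricke S-duality in CHL models*, arXiv:1504.07260.

[5] D. Persson and R. Volpato, *Dualities in CHL-models*, arXiv:1704.00501.

[6] G. Bossard, C. Cosnier-Horeau and B. Pioline, *Four-derivative couplings and BPS dyons in heterotic CHL orbifolds*, arXiv:1702.01926.

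[7] H. Parra de Freitas and H.-C. Tarazi, *4D N=4 string islands and S-duality*, arXiv:2611.37764.

[8] G. Höhn, *On the genus of the Moonshine module*, arXiv:1708.05990.

[9] B. Fraiman and H. Parra de Freitas, *Unifying the 6D N=(1,1) string landscape*, JHEP (2023).

[10] A. Mikhailov, *Momentum lattice for CHL string*, hep-th/9806030.

[11] C. H. Lam and H. Shimakura, *Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras*, arXiv:2103.08085.

[12] M. Gaberdiel, S. Hohenegger and R. Volpato, *Symmetries of K3 sigma models*, arXiv:1106.4315.

[13] K. Betsumiya, C. H. Lam and H. Shimakura, *Automorphism groups of cyclic orbifold vertex operator algebras associated with the Leech lattice and some non-prime isometries*, arXiv:2105.04191; *Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24*, arXiv:2203.15992, and the earlier computations collected there.

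[14] C. Vafa and E. Witten, *Dual string pairs with N=1 and N=2 supersymmetry in four dimensions*, hep-th/9507050.

[15] V. V. Nikulin, *Finite automorphism groups of Kähler K3 surfaces*, Trans. Moscow Math. Soc. 38 (1980) 71.

[16] A. Garbagnati and A. Sarti, *Elliptic fibrations and symplectic automorphisms on K3 surfaces*, arXiv:0801.3992.

[17] S. Carnahan and M. Miyamoto, *Regularity of fixed-point vertex operator subalgebras*, arXiv:1603.05645.

[18] G. Moore and N. Seiberg, *Naturality in conformal field theory*, Nucl. Phys. B313 (1989) 16.

[19] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980) 103.

[20] K. Harada and M.-L. Lang, *On some sublattices of the Leech lattice*, Hokkaido Math. J. 19 (1990) 435.

[21] W. Feit, *Some lattices over* $\mathbb Q(\sqrt{-3})$, J. Algebra 52 (1978) 248.

[22] C. Dong and K. Nagatomo, *Automorphism groups and twisted modules for lattice vertex operator algebras*, Contemp. Math. 248 (1999) 117.

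[23] H. Helling, *Bestimmung der Kommensurabilitätsklasse der Hilbertschen Modulgruppe*, Math. Z. 92 (1966) 269.
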